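\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{url,hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lwf}{\mathbf{LWF}}
\newcommand{\lf}{\mathbf{LF}}
\newcommand{\eps}{\epsilon}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\begin{document}

\title{Tight Bounds for Longest Wait First in Broadcast Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In pull-based broadcast scheduling, requests for unit-sized pages arrive
  online, and one transmission of a page serves everyone who is waiting for it.
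  The \emph{longest-wait-first} (LWF) rule transmits the page whose outstanding
  requests have waited longest in total. Chekuri, Im and Moseley showed that LWF
  is $O(1)$-competitive for average flow-time with speed $3.4+\eps$. They
  announced that speed $2.777+\eps$ suffices and that speed $2-\eps$ does not,
  and they conjectured that the true threshold is $2$. We prove this conjecture
  and determine the competitive ratio above the threshold up to a constant factor.
  \begin{itemize}
  \item With speed $2+\eps$, LWF is $13(1+2/\eps)^2$-competitive for average
    flow-time. For $\eps\le 1/2$ its ratio is at least $1/(5\eps^2)$, and with
    speed exactly $2$ its ratio is unbounded.
  \item For every integer $k\ge 1$, the analogous greedy rule for the $L_k$ norm
    of flow-time or of delay-factor is $O(1)$-competitive if and only if its
    speed is greater than $k+1$. The previous upper bound used speed $3(k+1)$.
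  \end{itemize}
\end{abstract}

\section{Introduction}

A broadcast server stores $n$ pages and receives requests for them over time.
Whenever it transmits a page, every pending request for that page is satisfied at
once. A scheduler can therefore save work by letting requests accumulate, at the
price of making them wait. No deterministic online algorithm manages this
tradeoff well in the worst case: for average flow-time the competitive ratio is
$\Omega(n)$ \cite{KPV}. The problem is therefore studied under resource
augmentation \cite{KP}, where the online server is $s$ times as fast as the
offline one.

The most natural online rule is \emph{longest-wait-first} ($\lwf$), which
transmits the page with the largest total waiting time. It has no parameters,
uses no randomness, and does well in experiments \cite{AF}. Its worst-case
behavior has been harder to establish. Edmonds and Pruhs \cite{EP05} proved that
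it is $O(1)$-competitive with speed $6$ and that it needs speed at least
$(1+\sqrt5)/2$. Chekuri, Im and Moseley \cite{CIM} obtained the ratio
$O(1/\eps^2)$ with speed $4+\eps$ and the ratio $O(1/\eps^3)$ with speed
$3.4+\eps$. They also announced, without proofs, that speed $2.777+\eps$ is
sufficient and that speed $2-\eps$ is not, and they conjectured that the lower
bound is the truth. For $L_k$ norms they introduced a greedy rule $\lf$ and
proved that it is $O(k)$-competitive with speed $3(k+1)$. They asked whether the
speed of $\lf$ must grow with $k$. To our knowledge both questions have remained
open, and we settle both.

\medskip
\noindent{\bf Results:} All pages have unit size.
\begin{itemize}
\item For every $\eps>0$, $\lwf$ is $(2+\eps)$-speed
  $13(1+2/\eps)^2$-competitive for average flow-time (Theorem~\ref{thm:lwf}).
  Neither the speed nor the order of the ratio can be improved. With speed $2$
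  the ratio is $\Omega(\log n)$ (Theorem~\ref{thm:lb1}), and with speed $2+\eps$,
  where $0<\eps\le 1/2$, it is at least $1/(5\eps^2)$ (Theorem~\ref{thm:lb2}).
\item For every real $k\ge 1$ and every $\eps>0$, $\lf$ is $(k+1+\eps)$-speed
  $O_{k,\eps}(1)$-competitive for the $L_k$ norms of flow-time and of
  delay-factor (Theorem~\ref{thm:lf} and Corollary~\ref{cor:lf}). For integer $k$
  it is not $O(1)$-competitive with speed $k+1$, even for flow-time
  (Theorem~\ref{thm:lb1}). Hence no fixed speed works for all $k$.
\end{itemize}
The upper bounds hold under any tie-breaking rule, and the lower bounds do not
rely on ties.

\medskip
\noindent{\bf Notation and Formal Definitions:} We use the discrete time model of
\cite{CIM}. An instance is a finite set of requests. Request $J$ asks for one
page and arrives at an integer time $a_J\ge 0$. It is satisfied by the first
broadcast of that page at a time strictly greater than $a_J$, and its
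\emph{flow-time} is the time of that broadcast minus $a_J$. It is
\emph{outstanding} at a broadcast if it arrived at an earlier time and no
previous broadcast has satisfied it.

A server of real speed $s\ge1$ makes its $u$th broadcast at time
\[
  \tau_u=\ceil{u/s},\qquad u=1,2,\dots,
\]
and we put $\tau_0=0$. So it has made $\floor{st}$ broadcasts by integer time
$t$, and for integer $s$ it makes $s$ broadcasts in every slot. A broadcast is
idle if nothing is outstanding. Remark~\ref{rem:even} covers the other common
convention, $\tau_u=u/s$. An algorithm is $s$-speed $c$-competitive if, on every
instance, its objective with speed $s$ is at most $c$ times the optimal objective
with speed $1$.

If $J$ comes with a slack $S_J>0$ and has flow-time $f$, then its
\emph{delay-factor} is $\max(1,f/S_J)$. Taking all slacks equal to $1$ gives
flow-time. The $L_k$ norm of either quantity is the $k$th root of the sum of its
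$k$th powers over all requests.

\medskip
\noindent{\bf Related Work:} The closest papers are \cite{EP05} and \cite{CIM}.
Other online algorithms for broadcast scheduling need less speed than $\lwf$. For
average flow-time, Edmonds and Pruhs reached speed $4+\eps$ \cite{EP03} and then
$2+\eps$ \cite{EP12} through a reduction to non-clairvoyant scheduling.
Algorithms that are $O(1)$-competitive with speed $1+\eps$ were later found by Im
and Moseley \cite{IM} and by Bansal, Krishnaswamy and Nagarajan \cite{BKN}. For
$L_k$ norms of flow-time with $k$ fixed, Gupta et al.\ \cite{GIKMP} reached speed
$k+\eps$, and Edmonds, Im and Moseley \cite{EIM} reached speed $1+\eps$. The
algorithms in \cite{EP12,IM,BKN,GIKMP,EIM} are tuned to $\eps$, and their
analyses give no bound for $\lwf$ or $\lf$. Our subject is these two greedy rules,
and our lower bounds show that they cannot reach speed $1+\eps$. For maximum
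delay-factor, $\lf$ was already known to fail at every constant speed
\cite{CIMmax}.

\subsection{Overview of Analysis}
\label{sec:overview}

We write $\opt$ for a fixed optimal $1$-speed schedule and also for its cost. The
algorithm is the following.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm}: $\lwf_s$

\smallskip
For $u=1,2,\dots$, give each page the priority $\sum_J(\tau_u-a_J)$, summed over
its outstanding requests, and broadcast a page of maximum priority.
\end{minipage}}
\end{center}

Let $F_u$ be the priority of the page sent in broadcast $u$, so that the cost of
the algorithm is $\sum_u F_u$. We keep two ideas from \cite{EP05,CIM}. First, the
cost of $\lwf_s$ is charged partly to $\opt$ and partly to a fraction less than
$1$ of itself. Second, if $\opt$ satisfies some request of broadcast $u$ before
$\lwf_s$ does, then $u$ can be associated with its own time slot $o_u$ of $\opt$.

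The charging scheme is different. The proof in \cite{CIM} matches each broadcast,
through Hall's theorem, to earlier broadcasts of comparable cost. We instead
attach a \emph{slope} $w_u$ to broadcast $u$, namely the number of its requests
that $\opt$ satisfies first. Suppose for the moment that this includes all of its
requests. By the greedy rule, the line of slope $w_u$ through the point
$(\tau_u,F_u)$ passes below all earlier points $(\tau_v,F_v)$. Up to rounding,
this turns out to imply
\[
  F_j\ \le\ (\text{the priority broadcast at time } o_j)\;+\;
  \frac1s\sum_{u:\ o_j<\tau_u<\tau_j}\min(w_u,w_j).
\]
Now sum over $j$. The times $o_j$ are distinct, so each of the two terms on the
right contributes at most a $1/s$ fraction of the cost of $\lwf_s$. This is why
speed greater than $2$ is enough.

In general the line for $u$ passes below $(\tau_u,F_u)$, by an amount that $\opt$
also pays. We control the effect of all these gaps together, by sweeping over
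slopes and applying the Cauchy--Schwarz inequality. The error is
$O(\sqrt{\lwf_s\cdot\opt})$, which leads to the ratio $O(1/\eps^2)$.
Section~\ref{sec:lb} shows that this loss is real.

\subsection{Preliminaries}
\label{sec:prelim}

Call a sequence $F_0,F_1,\dots,F_U$ of nonnegative reals \emph{admissible} if
$F_0=0$ and $F_{u+1}\le F_u$ whenever $\tau_{u+1}=\tau_u$. We decompose such a
sequence once for each slope $\mu>0$. The decomposition is a discrete form of the
one in F.~Riesz's rising sun lemma \cite{Riesz}.

\begin{definition}[Anchors, runs and depth]
  Fix $\mu>0$. An index $a\in\{0,\dots,U\}$ is an \emph{anchor} if
  $F_a-\mu\tau_a\le F_v-\mu\tau_v$ for all $v\le a$. A \emph{run} is a maximal
  block of consecutive indices that are not anchors. The \emph{depth} of $u$ is
  $d_\mu(u)=\tau_u-\tau_a$, where $a$ is the last anchor with $a\le u$.
\end{definition}

Index $0$ is always an anchor, and anchors have depth $0$. The last anchor
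$a\le u$ minimizes $F_v-\mu\tau_v$ over $0\le v\le u$. As $\mu$ varies, the set of
anchors changes only finitely many times, so all integrands below are step
functions.

\begin{lemma}
  \label{lem:depth}
  For an admissible sequence and any index $u$, we have
  $\int_0^\infty d_\mu(u)\dmu=F_u$. Moreover, if $w,\delta\ge0$ satisfy
  $F_v\ge F_u-\delta-w(\tau_u-\tau_v)$ for all $0\le v\le u$, then
  $\int_w^\infty d_\mu(u)\dmu\le\delta$.
\end{lemma}
\begin{proof}
  Let $g(\mu)=\min_{0\le v\le u}\bigl(F_v+\mu(\tau_u-\tau_v)\bigr)$. This function
  is continuous and piecewise linear, and $g'(\mu)=d_\mu(u)$ except at finitely
  many points. We have $g(0)=0$ because $F_0=0$. For large $\mu$ the minimum is
  attained at an index $v$ with $\tau_v=\tau_u$, so $g(\mu)=F_u$ by admissibility.
  Therefore $\int_w^\infty d_\mu(u)\dmu=F_u-g(w)$ for every $w\ge0$. Taking $w=0$
  gives the first claim. The hypothesis of the second claim says that
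  $g(w)\ge F_u-\delta$.
\end{proof}

\begin{lemma}
  \label{lem:run}
  Let $s\ge2$. For an admissible sequence and any $\mu>0$, any $b$ distinct
  members of one run have total depth at least $b^2/(3s)$.
\end{lemma}
\begin{proof}
  Let the run be $a+1,\dots,a+\ell$, where $a$ is an anchor. If
  $\tau_{a+1}=\tau_a$, then $F_{a+1}\le F_a$ and $a+1$ would be an anchor. So
  $\tau_{a+1}>\tau_a$, which means that $(a+1)/s>\tau_a$. Hence
  $d=d_\mu(a+i)$ satisfies both $d\ge1$ and $d\ge(a+i)/s-\tau_a>(i-1)/s$. It
  follows that $i<sd+1\le(s+1)d$. The total depth of $b$ members is thus at least
  $(1+\dots+b)/(s+1)\ge b^2/(2(s+1))\ge b^2/(3s)$.
\end{proof}

\section{Minimizing Average Flow Time}
\label{sec:flow}

Fix an instance, and choose $U$ so that $\lwf_s$ satisfies every request within
its first $U$ broadcasts. Let $f_J$ be the flow-time of $J$ under $\lwf_s$. Let
$F_u$ be the total flow-time of the requests satisfied by broadcast $u$, and put
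$F_0=0$. Then $\lwf_s=\sum_uF_u$, and $F_u$ is the maximum priority of a page
just before broadcast $u$. Within one time slot no priority increases, so the
sequence is admissible.

A request satisfied by broadcast $u$ is \emph{early} if $\opt$ satisfies it
strictly before time $\tau_u$, and \emph{late} otherwise. This is a variant of
the classification in \cite{CIM}. Let $w_u$ be the number of early requests of
broadcast $u$, and let $\delta_u$ be the total flow-time of its late requests. Put
\[
  N=\{u: w_u>0\},\qquad W=\sum_u w_u,\qquad \Delta=\sum_u\delta_u .
\]
For $u\in N$, let $o_u$ be the last time at which $\opt$ satisfies an early
request of $u$. The next three lemmas contain everything we need to know about
the two schedules.

\begin{lemma}
  \label{lem:opt}
  $\Delta\le\opt$ and $W\le\opt$.
\end{lemma}
\begin{proof}
  A late request waits at least as long in $\opt$ as in $\lwf_s$. Every request
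  has flow-time at least $1$ in $\opt$.
\end{proof}

\begin{lemma}
  \label{lem:slots}
  The integers $o_u$, for $u\in N$, are distinct and satisfy $1\le o_u<\tau_u$.
  Every early request $J$ of $u$ has $f_J\ge\tau_u-o_u+1$.
\end{lemma}
\begin{proof}
  The bounds on $o_u$ hold by definition. An early request of $u$ arrives by time
  $o_u-1$, which gives the bound on $f_J$. Suppose that $u<u'$ and $o_u=o_{u'}$.
  Since $\opt$ sends one page per slot, $u$ and $u'$ are broadcasts of the same
  page. An early request of $u'$ arrives before time $o_{u'}=o_u<\tau_u$. It is
  therefore satisfied by broadcast $u$ or an earlier one, a contradiction.
\end{proof}

\begin{lemma}
  \label{lem:line}
  For all $0\le v\le u\le U$ with $u\ge1$, we have
  $F_v\ge F_u-\delta_u-w_u(\tau_u-\tau_v)$.
\end{lemma}
\begin{proof}
  The right side equals $\sum_J(\tau_v-a_J)$, summed over the early requests of
  $u$. A term is positive only if $J$ is outstanding at broadcast $v$. For $v=0$
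  no term is positive. For $v\ge1$ the sum is at most the priority of the page of
  $u$ just before broadcast $v$, and this is at most $F_v$.
\end{proof}

\subsection{Analysis of $(2+\eps)$-Speed}
\label{sec:main}

The main lemma is a statement about sequences. We phrase it this way so that it
can be used again in Section~\ref{sec:gen}.

\begin{lemma}
  \label{lem:main}
  Let $s\ge2$, let $F_0,\dots,F_U$ be admissible, and let $w_u,\delta_u\ge0$ for
  $1\le u\le U$. Define $N$, $W$ and $\Delta$ as above, and let $A=\sum_uF_u$.
  Suppose that
  \begin{enumerate}
  \item[(P1)] $F_v\ge F_u-\delta_u-w_u(\tau_u-\tau_v)$ for all $1\le u\le U$ and
    $0\le v\le u$, and
  \item[(P2)] there are distinct integers $o_u$, for $u\in N$, with
    $1\le o_u<\tau_u$.
  \end{enumerate}
  Then
  \[
    A\ \le\ \frac As+\frac1s\sum_{u\in N}w_u(\tau_u-o_u+1)+W+\Delta+3\sqrt{A\Delta}.
  \]
\end{lemma}

We first deduce the theorem.

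\begin{theorem}
  \label{thm:lwf}
  For every $s>2$, $\lwf_s\le 13\,\bigl(\frac{s}{s-2}\bigr)^2\,\opt$. That is,
  $\lwf$ is $(2+\eps)$-speed $13(1+2/\eps)^2$-competitive for average flow-time.
\end{theorem}
\begin{proof}
  Lemmas~\ref{lem:line} and~\ref{lem:slots} give (P1) and (P2).
  Lemma~\ref{lem:slots} also gives
  $\sum_{u\in N}w_u(\tau_u-o_u+1)\le\lwf_s$. Let $\gamma=1-2/s$ and
  $z=\sqrt{\lwf_s/\opt}$. By Lemmas~\ref{lem:main} and~\ref{lem:opt},
  $\gamma z^2\le 2+3z$. Hence
  $z\le(3+\sqrt{9+8\gamma})/(2\gamma)\le(3+\sqrt{17})/(2\gamma)$, and so
  $z^2\le13/\gamma^2$.
\end{proof}

The rest of this subsection proves Lemma~\ref{lem:main}. For each $j\in N$ we
select a cheap broadcast $r_j$ near time $o_j$. Among the indices $\floor z$ with
$s(o_j-1)\le z<s\,o_j$, let $r_j$ be one that minimizes $F_{r_j}$. Since
$\tau_j>o_j$, we have $j>s\,o_j$, and so $r_j<j$. The next two lemmas bound the
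two terms from the overview.

\begin{lemma}
  \label{lem:start}
  $\sum_{j\in N}F_{r_j}\le A/s$.
\end{lemma}
\begin{proof}
  A minimum is at most an average, so
  $F_{r_j}\le\frac1s\int_{s(o_j-1)}^{s\,o_j}F_{\floor z}\,\mathrm{d}z$. By (P2) the
  intervals of integration are disjoint and lie in $[0,U)$. The integral of
  $F_{\floor z}$ over $[0,U)$ is at most $A$.
\end{proof}

\begin{lemma}
  \label{lem:pairs}
  $\displaystyle\sum_{j\in N}\ \sum_{r_j<u<j}\min(w_u,w_j)\le\sum_{i\in N}w_i(\tau_i-o_i)$.
\end{lemma}
\begin{proof}
  Only pairs with $u\in N$ contribute. From $u\ge r_j+1>s(o_j-1)$ we get
  $o_j\le\tau_u$. We also have $o_u<\tau_u\le\tau_j$. Write $\{u,j\}=\{i,i'\}$
  with $o_i<o_{i'}$. In both cases $o_i<o_{i'}\le\tau_i$. Charge the pair to $i$,
  at cost $\min(w_u,w_j)\le w_i$. Each unordered pair occurs at most once in the
  sum, and the integers $o_{i'}$ are distinct. So $i$ is charged at most
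  $\tau_i-o_i$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  For $\mu>0$, call an index $u\ge1$ \emph{steep} if $w_u>\mu$ and \emph{flat}
  otherwise. Let $D^+(\mu)$ and $D^-(\mu)$ be the total depth of the steep and of
  the flat indices. By Lemma~\ref{lem:depth} and (P1),
  \begin{equation}
    \label{eq:split}
    A=\int_0^\infty D^+(\mu)\dmu+\int_0^\infty D^-(\mu)\dmu,
    \qquad
    \int_0^\infty D^-(\mu)\dmu=\sum_{u\ge1}\int_{w_u}^\infty d_\mu(u)\dmu\le\Delta .
  \end{equation}

  It remains to bound $D^+$. Fix $\mu$. For a run $R$, let $n^+_R$ and $n^-_R$ be
  the numbers of its steep and flat members, and let $D^+_R$ and $D^-_R$ be their
  total depths. Consider a steep index $j\in R$, and note that $j\in N$. Let $a$
  be the anchor just before $R$, and let $v=\max(a,r_j)$, so that $v<j$. Then
  \[
    d_\mu(j)=(\tau_v-\tau_a)+(\tau_j-\tau_v).
  \]
  If $r_j\le a$, the first term is $0$. Otherwise $r_j\in R$, and the first term
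  equals $d_\mu(r_j)$. The second term is at most $1+(j-v)/s$. Every index
  strictly between $v$ and $j$ belongs to $R$ and lies strictly between $r_j$ and
  $j$. Let $q_\mu(j)$ be the number of steep indices strictly between $r_j$ and
  $j$. Then $j-v\le1+q_\mu(j)+n^-_R$, and therefore
  \[
    d_\mu(j)\le d_\mu(r_j)+1+\frac1s+\frac{q_\mu(j)}s+\frac{n^-_R}s .
  \]
  Steep indices outside the runs have depth $0$. Summing over all steep indices
  gives
  \begin{equation}
    \label{eq:steep}
    D^+(\mu)\le\sum_{j:\,w_j>\mu}\Bigl(d_\mu(r_j)+1+\frac1s+\frac{q_\mu(j)}s\Bigr)
    +\sum_R\frac{n^+_Rn^-_R}s .
  \end{equation}
  By Lemma~\ref{lem:run}, $n^+_R\le\sqrt{3sD^+_R}$ and $n^-_R\le\sqrt{3sD^-_R}$.
  By the Cauchy--Schwarz inequality, the last sum in \eqref{eq:steep} is then at
  most $3\sqrt{D^+(\mu)D^-(\mu)}$.

  Now integrate \eqref{eq:steep} over $\mu$. For each $j\in N$,
  \[
    \int_0^{w_j}d_\mu(r_j)\dmu\le F_{r_j}
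    \qquad\text{and}\qquad
    \int_0^{w_j}q_\mu(j)\dmu=\sum_{r_j<u<j}\min(w_u,w_j),
  \]
  where the inequality is Lemma~\ref{lem:depth}. By \eqref{eq:split} and a second
  use of Cauchy--Schwarz,
  $\int_0^\infty\sqrt{D^+(\mu)D^-(\mu)}\dmu\le\sqrt{A\Delta}$. With
  Lemmas~\ref{lem:start} and~\ref{lem:pairs} we obtain
  \[
    \int_0^\infty D^+(\mu)\dmu\le\frac As+\Bigl(1+\frac1s\Bigr)W
    +\frac1s\sum_{i\in N}w_i(\tau_i-o_i)+3\sqrt{A\Delta}.
  \]
  Move $W/s$ into the sum over $i$ and substitute in \eqref{eq:split}. This proves
  the lemma.
\end{proof}

\begin{remark}
  \label{rem:even}
  The upper bounds of this paper also hold if the algorithm's broadcasts are
  evenly spaced, that is, if $\tau_u=u/s$. Three points change. In
  Lemma~\ref{lem:run}, the depth of $a+i$ is exactly $i/s$. In
  Lemma~\ref{lem:pairs} we only get $o_{i'}<\tau_i+1$, so $\tau_i-o_i$ becomes
  $\tau_i-o_i+1$. In the last proof $\tau_j-\tau_v=(j-v)/s$, so $(1+1/s)W$ becomes
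  $W/s$. The conclusion of Lemma~\ref{lem:main} still follows.
\end{remark}

\section{Generalization to Delay-Factor and $L_k$ Norms}
\label{sec:gen}

We use the framework of \cite{CIM}. Each request $J$ has a non-decreasing cost
function $m_J:(0,\infty)\to(0,\infty)$, and it costs $m_J(f)$ if its flow-time is
$f$. The cost of a schedule is the sum over all requests. We assume that for some
real $k\ge1$,
\begin{equation}
  \label{eq:growth}
  m_J(\lambda t)\ge\lambda^k m_J(t)\qquad\text{for all $J$, all $t>0$ and all $0<\lambda\le1$.}
\end{equation}
The greedy rule for these costs is called Longest First.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm}: $\lf_s$

\smallskip
For $u=1,2,\dots$, give each page the priority $\sum_J m_J(\tau_u-a_J)$, summed
over its outstanding requests, and broadcast a page of maximum priority.
\end{minipage}}
\end{center}

\subsection{Analysis}

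Now $\opt$ is an optimal $1$-speed schedule for the total cost, and $f_J$ is the
flow-time of $J$ under $\lf_s$. Early requests, late requests and the times $o_u$
are defined as before. Lemma~\ref{lem:slots} continues to hold, since its proof
does not involve costs. Let $F_u$ be the total cost of the requests satisfied by
broadcast $u$, with $F_0=0$. This sequence is again admissible. Let $\delta_u$ be
the cost of the late requests of $u$, and define the slope by
\[
  w_u=k\sum_{J\text{ early in }u}\frac{m_J(f_J)}{f_J}.
\]

\begin{lemma}
  \label{lem:gline}
  Property (P1) holds for these values of $F_u$, $\delta_u$ and $w_u$.
\end{lemma}
\begin{proof}
  Let $v\le u$. For an early request $J$ of $u$, put
  $\lambda_J=(\tau_v-a_J)/f_J\le1$. Then $1-\lambda_J=(\tau_u-\tau_v)/f_J$, and so
  \[
    F_u-\delta_u-w_u(\tau_u-\tau_v)=\sum_{J\text{ early in }u}\bigl(1-k(1-\lambda_J)\bigr)\,m_J(f_J).
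  \]
  If $\lambda_J\le0$, the term for $J$ is at most $0$, because $k\ge1$. This
  covers every term when $v=0$. If $\lambda_J>0$, then $J$ is outstanding at
  broadcast $v$. By Bernoulli's inequality and \eqref{eq:growth}, its term is at
  most $\lambda_J^k\,m_J(f_J)\le m_J(\tau_v-a_J)$. So for $v\ge1$ the sum is at most
  the priority of the page of $u$ just before broadcast $v$, which is at most
  $F_v$.
\end{proof}

\begin{lemma}
  \label{lem:gopt}
  We have $\Delta\le\opt$, \ $\sum_{u\in N}w_u(\tau_u-o_u+1)\le k\,\lf_s$, \ and \
  $W\le k\,\lf_s^{\,1-1/k}\,\opt^{1/k}$.
\end{lemma}
\begin{proof}
  The first bound holds because each $m_J$ is non-decreasing. The second follows
  from $f_J\ge\tau_u-o_u+1$ in Lemma~\ref{lem:slots}. For the third, an early
  request has $f_J\ge1$, so \eqref{eq:growth} gives $m_J(1)\ge m_J(f_J)/f_J^k$.
  Equivalently,
  \[
    m_J(f_J)/f_J\le m_J(f_J)^{1-1/k}\,m_J(1)^{1/k}.
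  \]
  Sum over the early requests, apply H\"older's inequality, and use
  $\sum_Jm_J(1)\le\opt$.
\end{proof}

\begin{theorem}
  \label{thm:lf}
  Assume \eqref{eq:growth}. Let $s>k+1$ and $\gamma=1-(k+1)/s$. Then
  \[
    \lf_s\le\Bigl(\frac{k+4}{\gamma}\Bigr)^{\max(k,2)}\opt .
  \]
\end{theorem}
\begin{proof}
  Let $\rho=\lf_s/\opt$. We may assume that $\rho\ge1$. Apply
  Lemma~\ref{lem:main} with the bounds of Lemma~\ref{lem:gopt}, and divide by
  $\lf_s$. This gives
  \[
    \gamma\le k\rho^{-1/k}+\rho^{-1}+3\rho^{-1/2}\le(k+4)\,\rho^{-1/\max(k,2)}.\qedhere
  \]
\end{proof}

\subsection{Results for Delay-Factor and $L_k$ Norms}

The functions $m_J(t)=t^k$ and $m_J(t)=\max(1,t/S_J)^k$ satisfy
\eqref{eq:growth}, and so do their positive multiples. Taking $k$th roots in
Theorem~\ref{thm:lf} gives the following.

\begin{corollary}
  \label{cor:lf}
  Let $k\ge1$ and $\eps>0$. For the $L_k$ norm of flow-time or of delay-factor,
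  with or without weights, $\lf$ is $(k+1+\eps)$-speed $c$-competitive, where
  \[
    c=\Bigl((k+4)\Bigl(1+\frac{k+1}\eps\Bigr)\Bigr)^{\max(1,\,2/k)}.
  \]
  In particular, $\lf$ is $(2+\eps)$-speed $25(1+2/\eps)^2$-competitive for
  average delay-factor. For $k\ge2$ it is $(2k+2)$-speed $(2k+8)$-competitive for
  the $L_k$ norm.
\end{corollary}

\section{Lower Bounds}
\label{sec:lb}

In this section $k\ge1$ is an integer and $m_J(t)=t^k$, so $\lf$ is $\lwf$ when
$k=1$. As in the lower bound of \cite{EP05}, a backlog keeps the algorithm busy
while the adversary serves new requests promptly. We arrange for the maximum
priority to follow a hyperbola: it will equal $1/y$ at time $T-y$, for
$1\le y\le Y$. Here $Y$ is a large integer, and constants in $O(\cdot)$ may depend
on $k$ and $s$ but not on $Y$. Let $H_Y=\sum_{y=1}^Y1/y$.

A \emph{job} of weight $w$ is a batch of $w$ requests for one page that all arrive
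at the same time. We allow positive rational weights. Multiplying all weights by a
common denominator changes neither the decisions of $\lf$ nor the ratio of costs.

Let $K=(k+1)^{k+1}/k^k$. A job of weight $K/x^{k+1}$ that arrives at time $T-x$
has, at time $T-y$ with $0<y<x$, the priority
\begin{equation}
  \label{eq:tangent}
  \frac{K(x-y)^k}{x^{k+1}}=\frac{Kz(1-z)^k}{y}\le\frac1y,\qquad\text{where } z=\frac yx .
\end{equation}
Equality holds exactly when $x=(k+1)y$. For $1\le y\le Y$, let $s_y$ be the number
of broadcasts that the algorithm makes at time $T-y$. We create $s_y$ jobs that
are \emph{planned} for that time. Each has an integer \emph{offset} $x$, arrives
at time $T-x$, and is of one of two kinds.
\begin{itemize}
\item A \emph{tangent} job has offset $x=(k+1)y$ and weight $K/x^{k+1}$.
\item A \emph{shifted} job has an offset $x\ge(k+1)y$ and weight
  $\beta K/x^{k+1}$, where $\beta\in(0,1)$ is rational. It comes with a
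  \emph{top-up}: a further batch for the same page that arrives at time $T-y-1$
  and has weight $1/y-\beta K(x-y)^k/x^{k+1}$. This weight is positive by
  \eqref{eq:tangent}.
\end{itemize}
We will take $T=O(Y)$ larger than every offset. Two planned jobs may share a page
only if one of them arrives at or after the time for which the other is planned.
Finally, for each broadcast of the algorithm at times $1,\dots,T-Y-1$, we create a
\emph{blocker}. This is a job of weight $K/Y^{k+1}$ that arrives at time $0$ and
has a page of its own.

\begin{lemma}
  \label{lem:plan}
  $\lf_s$ satisfies each planned job, together with its top-up, at the planned
  time. Its cost is at least $\floor s\,H_Y$.
\end{lemma}
\begin{proof}
  Up to time $T-Y-1$, no top-up is outstanding and no page has two outstanding
  jobs. Every outstanding planned job has offset greater than $Y$, so it is both
  lighter and younger than a blocker. Hence these slots serve exactly the
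  blockers.

  We continue by induction on time. At time $T-y$, every outstanding job is planned
  for a time $T-y'$ with $y'\le y$, and these jobs are on distinct pages. The
  $s_y$ pages whose jobs have $y'=y$ have priority exactly $1/y$. If $y'<y$, then
  the job has no outstanding top-up, and its priority is strictly less than $1/y$
  by \eqref{eq:tangent}. So the algorithm serves precisely the jobs planned for
  $T-y$, at cost $s_y/y\ge\floor s/y$.
\end{proof}

In both constructions below, the adversary serves the blockers consecutively,
starting at time $T+4$. There are $O(Y)$ blockers, each of weight $O(Y^{-k-1})$
and flow-time $O(Y)$. They therefore cost the adversary $O(1)$ in total.

\subsection{Speed at Most $k+1$}

\begin{theorem}
  \label{thm:lb1}
  Let $k\ge1$ be an integer and let $1\le s\le k+1$. With $n$ pages, the
  competitive ratio of $\lf_s$ for the $L_k$ norm of flow-time is
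  $\Omega((\log n)^{1/k})$. In particular, $\lwf$ is not $O(1)$-competitive with
  speed $2$.
\end{theorem}
\begin{proof}
  Take $T=(k+1)Y+1$, and let all planned jobs be tangent jobs on distinct pages.
  The instance uses $O(Y)$ pages. For each $y$, the $s_y\le k+1$ jobs planned for
  $T-y$ arrive at time $T-(k+1)y$. The adversary serves them in the next $k+1$
  slots. These groups of slots are disjoint and end by time $T$. Hence
  \[
    \opt\le O(1)+\sum_{y=1}^Y(k+1)\cdot\frac{K}{((k+1)y)^{k+1}}\cdot(k+1)^k=O(1).
  \]
  By Lemma~\ref{lem:plan}, $\lf_s\ge H_Y$. Taking $k$th roots completes the proof.
\end{proof}

\subsection{Speed $2+\eps$}

Above speed $2$, tangent jobs would arrive faster than the adversary can serve
them. We lower the arrival rate by shifting one job in each slot. A relative
shift of order $\eps$ away from the point of tangency needs a top-up of relative
size only $O(\eps^2)$. By reusing pages, the adversary can serve the top-ups with
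broadcasts that it makes anyway.

\begin{theorem}
  \label{thm:lb2}
  For $0<\eps\le1/2$, the competitive ratio of $\lwf$ with speed $2+\eps$ for
  average flow-time is at least $1/(5\eps^2)$.
\end{theorem}
\begin{proof}
  Here $k=1$, $K=4$ and $s_y\in\{2,3\}$. Let $c=2/(1-\eps)\in(2,4]$ and
  $T=\floor{cY}+1$. Choose a rational $\beta\in[1-\eps^2,1)$. For each $y$, plan
  $s_y-1$ tangent jobs and one shifted job $B_y$ with offset $x=\floor{cy}$. Since
  $2y\le x\le cy$, we have $0\le1-2y/x\le\eps$. So the top-up of $B_y$ has weight
  \begin{equation}
    \label{eq:topup}
    \frac{1-\beta\bigl(1-(1-2y/x)^2\bigr)}{y}\le\frac{1-(1-\eps^2)^2}{y}\le\frac{2\eps^2}y .
  \end{equation}

  \emph{Counting the jobs.} For an integer $x\ge0$, let $M(x)$ be the number of
  planned jobs with offset at most $x$. Suppose first that $x\le2Y$. The number of
  broadcasts in $L$ consecutive slots differs from $sL$ by less than $1$. So the
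  number of tangent jobs with offset at most $x$ differs from
  $(1+\eps)\floor{x/2}$ by less than $1$. The number of shifted jobs with offset
  at most $x$ is $\ceil{(x+1)/c}-1$, which lies strictly between $x/c-1$ and
  $x/c+1/2$. Since $(1+\eps)/2+1/c=1$, we get $x-11/4<M(x)<x+3/2$. As $M(x)$ is an
  integer,
  \[
    x-2\le M(x)\le x+1 .
  \]
  The upper bound also holds for $x>2Y$, because the restriction $y\le Y$ only
  removes jobs. List the planned jobs as $J_1,J_2,\dots$ in order of
  non-decreasing offsets $x_1\le x_2\le\cdots$. Then
  \begin{equation}
    \label{eq:offsets}
    x_i\ge i-1\ \text{ for all } i,\qquad\text{and}\qquad x_i\le i+2\ \text{ for } i\le2Y-2 .
  \end{equation}

  \emph{Assigning pages.} For $i\le Y-2$, give $J_i$ the page of $B_{i+2}$. Give
  every other planned job a new page. The offset of $B_{i+2}$ is at least
  $2(i+2)>x_i$, so $B_{i+2}$ comes later than $J_i$ in the list, and the assignment
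  is well defined. The jobs on each page form a chain. By \eqref{eq:offsets},
  $J_i$ arrives at or after time $T-(i+2)$, the time for which $B_{i+2}$ is
  planned. Thus the rule on sharing pages is respected, and Lemma~\ref{lem:plan}
  gives $\lwf_{2+\eps}\ge2H_Y$.

  \emph{The adversary.} For each $i$, the adversary broadcasts the page of $J_i$ at
  time $T-i+2$. By \eqref{eq:offsets} this is after $J_i$ arrives. It broadcasts
  the page of $B_2$ at time $T+2$ and the page of $B_1$ at time $T+3$, and then it
  serves the blockers. We bound its cost in three parts.
  \begin{itemize}
  \item For $i\le2Y-2$, job $J_i$ has flow-time at most $4$ and weight at most
    $4/\max(2,i-1)^2$. These jobs cost $O(1)$.
  \item There are at most $3Y$ other planned jobs. Each has weight $O(1/Y^2)$ and
    flow-time $O(Y)$, so they also cost $O(1)$.
  \item The top-up of $B_y$ arrives at time $T-y-1$. Its page is broadcast at time
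    $T-y+4$. For $y\ge3$ this is the broadcast made for $J_{y-2}$, and for
    $y\le2$ it is one of the two extra broadcasts. So every top-up has flow-time at
    most $5$. By \eqref{eq:topup}, the top-ups cost at most $10\eps^2H_Y$.
  \end{itemize}
  Altogether $\opt\le10\eps^2H_Y+O(1)$. Letting $Y\to\infty$ proves the theorem.
\end{proof}

\section{Conclusion}

For unit-sized pages, $\lwf$ is $O(1)$-competitive exactly when its speed exceeds
$2$, and its ratio at speed $2+\eps$ is $\Theta(1/\eps^2)$ as $\eps\to0$. For the
$L_k$ norm with integer $k$, the threshold for $\lf$ is $k+1$. The proof shows
where this number comes from. One unit of speed pays for the priority that is
already being broadcast when the adversary serves a page. The other $k$ units pay
for the growth of the priority after that time.

For $k>1$ we have determined the speed but not the best dependence of the ratio on
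$\eps$. For $k>2$, the bound in Theorem~\ref{thm:lf} is governed by the rounding
term $W$, which may be avoidable. It would also be interesting to know whether
these methods extend to pages of different sizes.

\end{document}
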